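\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\newtheorem{example}{Example}
\newtheorem{construction}{Construction}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title{Tight Bounds on the Redundancy of\\ MDS Array Codes with Zero Skip Cost}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study linear MDS array codes in which a failed node is repaired at the cut-set bound while every helper reads a single interval of its symbols. Such a repair is said to have \emph{zero skip cost}. The best known codes of this kind have asymptotic rate $3/4$, and it has been open whether higher rates are possible. We show that the answer depends on the choice of the helpers. If a systematic node is repaired from the other systematic nodes and two parities, then a code with $r$ parities has at most $3(r-1)$ systematic nodes. This bound is tight, and it holds for every field, sub-packetization, and choice of intervals. If each node may have its own helper set, then the rate can approach one. We construct codes of length $n$ with two symbols per node and $O(\sqrt n)$ parities, and prove that $\Omega(\sqrt n)$ parities are necessary at every sub-packetization. The construction and this lower bound extend to repairs that read any fixed fraction $1/s$ of each helper.
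\end{abstract}

\section{Introduction}\label{sec:intro}
A storage system that uses an MDS array code keeps $\ell$ symbols in each of $n$ nodes, so that any $k$ nodes determine the file. When one node fails, it is rebuilt from $d$ \emph{helper} nodes. By the cut-set bound~\cite{DGWWR10}, the helpers must send at least a fraction $1/s$ of their content, where $s=d-k+1$. Codes with \emph{optimal access}~\cite{TWB13,TWB14,YB17} meet this bound while reading only the symbols that are sent. In these codes the symbols that a helper reads are scattered over its disk, which makes the read slow.

To measure this effect, Zhang, Chee, Dau, Etzion, Kiah, and Luo~\cite{ZCDEKL24} defined the \emph{skip cost} of a read as the number of unread symbols between its first and last symbols. For $d=k+1$ they constructed codes of rate $1/2$, and then of rate about $2/3$, whose systematic nodes are repaired at the cut-set bound with zero skip cost. They also raised the problem of achieving higher rates under these constraints. Zhang, Kiah, and Dau~\cite{ZKD25} obtained rate approaching $2/3$ at a fixed sub-packetization, and reached $3/4$ and $4/5$ by allowing a positive skip cost. Recently, Yuan and Ge~\cite{YG26} constructed zero-skip-cost codes with $\ell=4$ and $k=3(r-1)$, where $r=n-k$. Their asymptotic rate $3/4$ is the best known. Yuan and Ge also proved that $k\le 3(r-1)$ when $\ell=4$ and all the helpers of a node read the same positions. This left room for better codes with a larger $\ell$, which is the usual way of lengthening an optimal-access code, or with reads that vary from one helper to another, as they already do in~\cite{ZCDEKL24}.

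A third source of freedom is the helper set. The definition in~\cite{ZCDEKL24} lets the designer assign any helper set to each node, but the constructions above repair a systematic node from all the other systematic nodes and two parities. For codes in which \emph{every} set of $d$ nodes can serve as helpers, strong restrictions are known. One symbol per helper is impossible for $d<2k-3$~\cite{SRKR12}, and $\ell$ must be exponential in $k/s$~\cite{AG21,BVK22}. These results do not apply to a single assigned helper set with $d<n-1$. Codes with small $\ell$ and contiguous reads are also known~\cite{RTGE18}, but they do not meet the cut-set bound.

In this paper we resolve the rate problem for linear codes in both settings. Section~\ref{sec:defs} gives the definitions. In Section~\ref{sec:sys}, we prove that $k\le 3(r-1)$ whenever the helpers are the other systematic nodes and two parities, with no assumption on $\ell$ or on the intervals. Thus the codes of~\cite{YG26} are optimal in this setting. In Section~\ref{sec:lower}, we show that zero skip cost forces $r>(1-1/s)\sqrt k$ for any choice of helpers. In Section~\ref{sec:const}, we match this bound up to a factor that depends only on $s$. Our codes have the smallest possible sub-packetization $\ell=s$, they repair the parity nodes as well, and their rate is $1-O(n^{-1/2})$. Section~\ref{sec:conc} closes with open questions.

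\section{Definitions and Preliminaries}\label{sec:defs}
We write $[n]=\{0,1,\ldots,n-1\}$, and $\F$ denotes a finite field. An $(n,k,\ell)$ \textbf{\textit{array code}} is a subspace $\cC\subseteq(\F^\ell)^n$ of dimension $k\ell$. In particular, all codes in this paper are linear. In a codeword $(c_0,\ldots,c_{n-1})$, node $j$ stores the column $c_j=(c_{j,0},\ldots,c_{j,\ell-1})^T$. The number $\ell$ is the \textbf{\textit{sub-packetization}} and $r=n-k$ is the \textbf{\textit{redundancy}}. The code is \textbf{\textit{MDS}} if any $k$ nodes determine the codeword. In that case we call the nodes in $[k]$ \textbf{\textit{systematic}}, and for $p\in[r]$ the \textbf{\textit{parity}} $p$ stores
\begin{equation}\label{eq:parity}
c_{k+p}=\sum_{j\in[k]}A_{p,j}c_j .
\end{equation}
Each $\ell\times\ell$ matrix $A_{p,j}$ is invertible, because node $j$ is determined by parity $p$ and the other systematic nodes.

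A \textbf{\textit{repair scheme}} for node $i$ consists of \textbf{\textit{reads}} $R_{i,j}\subseteq[\ell]$, $j\ne i$, such that in every codeword $c_i$ is determined by the symbols $c_{j,a}$ with $a\in R_{i,j}$. A linear form that vanishes on the common kernel of other linear forms lies in their span. Hence, on $\cC$, every symbol of $c_i$ is a fixed linear combination of the symbols that are read.

The \textbf{\textit{helpers}} of node $i$ are the nodes with a nonempty read. The \textbf{\textit{width}} of a nonempty read $R$ is $\max R-\min R+1$, and its \textbf{\textit{skip cost}} is its width minus $|R|$. A scheme has \textbf{\textit{zero skip cost}} if all its nonempty reads are intervals. For $2\le s\le r$, a scheme is \textbf{\textit{$s$-optimal}} if it has $k+s-1$ helpers and each of them reads $\ell/s$ symbols. Such a scheme meets the cut-set bound. A scheme for a systematic node has \textbf{\textit{systematic helpers}} if all the other systematic nodes are among its helpers.

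We will use the following form of Rado's theorem on independent transversals~\cite{Rado42}.
\begin{theorem}\label{th:rado}
Let $(P_x)_{x\in I}$ be a finite family of subspaces of a finite-dimensional vector space. There are linearly independent vectors $\varphi_x\in P_x$, $x\in I$, if and only if $\dim\sum_{x\in J}P_x\ge|J|$ for every $J\subseteq I$.
\end{theorem}

We also recall that a nonzero polynomial over $\F$ whose degree in each variable is less than $|\F|$ takes a nonzero value at some point over $\F$.

\section{Optimal Length with Systematic Helpers}\label{sec:sys}
In this section we determine the largest number of systematic nodes in the repair model of~\cite{ZKD25,YG26}. The interval that is read may depend on both the failed node and the helper.

\begin{theorem}\label{th:sys}
Let $\cC$ be an $(n,k,\ell)$ MDS array code in which every systematic node has a $2$-optimal repair scheme with systematic helpers and zero skip cost. Then
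\[
k\le 3(r-1).
\]
In particular, the rate of $\cC$ is less than $3/4$.
\end{theorem}

We first set up the notation for the proof. Write $\ell=2h$ and let $e_0,\ldots,e_{\ell-1}$ be the unit row vectors. For $t\in[h+1]$ define the \emph{window}
\[
W(t)=\spn\{e_t,e_{t+1},\ldots,e_{t+h-1}\}.
\]
Since two starting points differ by at most $h$, we have
\begin{align}
\dim\big(W(t)\cap W(t')\big)&=h-|t-t'|,\label{eq:dist}\\
W(t)&\subseteq W(t^-)+W(t^+)\qquad\text{whenever }t^-\le t\le t^+.\label{eq:between}
\end{align}

The repair of node $i\in[k]$ reads an interval starting at $t$ in some parity $p$, and an interval starting at $t'$ in another parity $p'$. We call the pairs $u_i=(p,t)$ and $v_i=(p',t')$ the two \emph{ends} of $i$. A \emph{slot} is a pair that is an end of some node, and it is a \emph{leaf} if it is an end of exactly one node. The slots of one parity are ordered by their second entry. The first and the last of them, which may coincide, are \emph{extreme}, and the others are \emph{inner}. For a slot $u=(p,t)$ and $j\in[k]$, let
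\[
X_j(u)=W(t)A_{p,j}.
\]
Finally, let $\cA$ be the $2r$-dimensional \emph{real} vector space of functions $f(p,t)=a_pt+b_p$, where $p\in[r]$ and $t\in\mathbb R$. Each node $i\in[k]$ defines a linear form on $\cA$ by
\[
L_i(f)=f(u_i)-f(v_i).
\]
The proof shows that these forms become linearly independent after at most $r-1$ of them are removed.

\begin{IEEEproof}[Proof of Theorem~\ref{th:sys}]
The first claim is the usual subspace condition for optimal repair~\cite{TWB14,YG26}. We include its proof for completeness.

\begin{claim}\label{cl:subspace}
The following hold for every $i\in[k]$.
\begin{enumerate}
\item[(a)] $X_i(u_i)+X_i(v_i)=\F^\ell$.
\item[(b)] For every $j\in[k]\setminus\{i\}$, the spaces $X_j(u_i)$ and $X_j(v_i)$ are equal to the same window.
\end{enumerate}
\end{claim}
\begin{IEEEproof}
Let $u_i=(p,t)$ and $v_i=(p',t')$, and let the read at the systematic node $j$ start at $\tau_j$. Express $c_{i,a}$ through the symbols that are read, and let $y_a\in W(t)$ and $y'_a\in W(t')$ be the coefficient vectors of the two parities. Substituting~\eqref{eq:parity} and comparing coefficients gives
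\[
y_aA_{p,i}+y'_aA_{p',i}=e_a,\qquad y_aA_{p,j}+y'_aA_{p',j}\in W(\tau_j)\quad(j\ne i).
\]
The first relation proves (a). It also shows that the $\ell$ pairs $(y_a,y'_a)$ are independent, so they form a basis of $W(t)\times W(t')$. By the second relation, $X_j(u_i)$ and $X_j(v_i)$ are then contained in $W(\tau_j)$. All three spaces have dimension $h$, which proves (b).
\end{IEEEproof}

\begin{claim}\label{cl:isometry}
For every $j\in[k]$ there is $f_j\in\cA$, all of whose slopes $a_p$ are $\pm1$, with the following property. If $u$ is an end of a node other than $j$, then $f_j(u)\in[h+1]$ and $X_j(u)=W(f_j(u))$. Consequently, $L_i(f_j)=0$ for all $i\ne j$.
\end{claim}
\begin{IEEEproof}
Fix a parity $p$, and let $T$ be the set of all $t$ such that $(p,t)$ is an end of a node other than $j$. By Claim~\ref{cl:subspace}(b), for $t\in T$ we have $W(t)A_{p,j}=W(\tau(t))$ for some $\tau(t)\in[h+1]$. As $A_{p,j}$ is invertible, \eqref{eq:dist} gives $|\tau(t)-\tau(t')|=|t-t'|$ for $t,t'\in T$. A distance-preserving map from a subset of $\mathbb R$ to $\mathbb R$ extends to a map $t\mapsto\pm t+b$, and we let $f_j(p,\cdot)$ be such an extension. The last assertion follows from Claim~\ref{cl:subspace}(b).
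\end{IEEEproof}

We now split $[k]$ into three sets:
\begin{align*}
\cE&=\{j:\text{some end of $j$ is an extreme leaf}\},\\
\cG&=\{j\notin\cE: L_j(f_j)\ne0\},\\
\cM&=\{j\notin\cE: L_j(f_j)=0\}.
\end{align*}
For $i\in\cE$ we name the ends so that $u_i$ is an extreme leaf.

\begin{claim}\label{cl:indep}
The forms $L_i$, $i\in\cE\cup\cG$, are linearly independent.
\end{claim}
\begin{IEEEproof}
Suppose that $\sum_{i\in S}\omega_iL_i=0$, where $S\subseteq\cE\cup\cG$ is nonempty and all $\omega_i$ are nonzero. For $j\in S$, evaluating at $f_j$ gives $L_j(f_j)=0$. Hence $S\subseteq\cE$. Fix $j\in S$ and put $f^*=f_j$. Then $f^*(u_i)=f^*(v_i)$ for all $i\in[k]$.

Let $Q$ be the set of extreme slots. Each slot $v$ is a convex combination of the extreme slots of its parity. So there are weights $\lambda(v,x)\ge0$ with $\sum_{x\in Q}\lambda(v,x)=1$ such that
\[
f(v)=\sum_{x\in Q}\lambda(v,x)f(x)\qquad\text{for all }f\in\cA.
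\]
Here $\lambda(v,v)=1$ if $v$ is extreme, while an inner slot gives positive weight to both extreme slots of its parity.

The slots $u_i$, $i\in S$, are distinct, since they are leaves. Define $\pi(u_i)=\omega_i$ for $i\in S$, and $\pi(x)=0$ for all other $x\in Q$. The values of a function in $\cA$ on $Q$ can be prescribed arbitrarily. Thus the assumed dependency says that $\pi(x)=\sum_{i\in S}\omega_i\lambda(v_i,x)$ for all $x\in Q$. It follows that $|\pi(x)|\le\sum_{i\in S}|\omega_i|\lambda(v_i,x)$. Summing either side over $x$ gives $\sum_{i\in S}|\omega_i|$, and therefore
\begin{equation}\label{eq:stationary}
|\pi(x)|=\sum_{i\in S}|\omega_i|\lambda(v_i,x)\qquad\text{for all }x\in Q.
\end{equation}
Multiply~\eqref{eq:stationary} by $f^*(x)^2$ and sum over $x$. Using $f^*(u_i)=f^*(v_i)$, we obtain
\[
\sum_{i\in S}|\omega_i|\Big(\sum_{x\in Q}\lambda(v_i,x)f^*(x)^2-f^*(v_i)^2\Big)=0.
\]
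Every term is nonnegative by convexity. Since the slopes of $f^*$ are nonzero, the term of $i$ is positive if $v_i$ is inner. So $v_i$ is extreme for all $i\in S$, and \eqref{eq:stationary} gives $\pi(v_i)\ne0$. This means that $v_i=u_{i'}$ for some $i'\in S$. As $u_{i'}$ is a leaf, $i'=i$. This is impossible, because the two ends of $i$ belong to different parities.
\end{IEEEproof}

\begin{claim}\label{cl:middle}
It holds that $|\cM|\le r-1$.
\end{claim}
\begin{IEEEproof}
Let $j\in\cM$, let $\tau=f_j(u_j)=f_j(v_j)$, and let $u$ be an end of $j$. If $u$ is not a leaf, then $X_j(u)=W(\tau)$ by Claim~\ref{cl:isometry}. If $u$ is a leaf, then it is inner, since $j\notin\cE$. The two slots adjacent to it in its parity are ends of nodes other than $j$. Let $\tau^-<\tau^+$ be their values under $f_j$. By Claim~\ref{cl:isometry} and~\eqref{eq:between},
\[
0\le\tau^-<\tau<\tau^+\le h,\qquad X_j(u)\subseteq W(\tau^-)+W(\tau^+).
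\]
By Claim~\ref{cl:subspace}(a), at least one end of $j$ is a leaf. Hence $0<\tau<h$, and $f_j$ takes values between $0$ and $h$ on all slots.

The only window that involves the first coordinate is $W(0)$, and the only one that involves the last coordinate is $W(h)$. So, by Claim~\ref{cl:subspace}(a) again, some leaf end of $j$ is adjacent to a slot $x_j$ with $f_j(x_j)=0$, and some leaf end of $j$ is adjacent to a slot $y_j$ with $f_j(y_j)=h$. The slots $x_j$ and $y_j$ are distinct. Both are extreme, because $f_j$ is strictly monotone on each parity. We say that $j$ \emph{marks} $x_j$ and $y_j$. Their distances to the adjacent leaves, which we call their \emph{gaps}, are $\tau$ and $h-\tau$.

A marked slot has only one adjacent slot, which is a leaf. Hence no slot is marked by two nodes. There are at most $2r$ extreme slots, so $|\cM|\le r$.

Assume that $|\cM|=r$. Then every parity has two marked extreme slots and at least one inner slot, and the $2r$ gaps add up to $rh$. The two gaps of one parity add up to at most $h$, so they add up to exactly $h$. Thus each parity $p$ has exactly three slots, namely $(p,0)$, $(p,h)$, and one inner leaf. For $j\in\cM$, the function $f_j$ takes only the values $0$ and $h$ on the extreme slots, so both ends of $j$ are inner leaves. There are $r$ inner leaves, which gives $2|\cM|\le r$, a contradiction.
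\end{IEEEproof}

All the forms $L_i$ vanish on the constant function $1$. If $\cM$ is empty, then Claim~\ref{cl:indep} gives $k\le2r-1\le3(r-1)$, since $r\ge2$. Otherwise, take $j\in\cM$. All the forms vanish also on the nonconstant function $f_j$, so $|\cE\cup\cG|\le2r-2$. Together with Claim~\ref{cl:middle}, this yields $k\le3(r-1)$.
\end{IEEEproof}

The bound is attained by the codes of Yuan and Ge~\cite{YG26}. We recall a code with their parameters in our notation.

\begin{example}\label{ex:tight}
Let $\ell=4$ and define three invertible maps of row vectors. The map $B_0$ sends $e_0\mapsto e_0+e_3$ and $e_1\mapsto e_1+e_2$, and fixes $e_2,e_3$. The map $B_1$ exchanges $e_0$ with $e_1$, and $e_2$ with $e_3$. The map $B_2$ sends $e_3\mapsto e_3+e_0$ and $e_2\mapsto e_2+e_1$, and fixes $e_0,e_1$. Each $B_t$ takes $W(t)$ to a complement of $W(t)$ and preserves the other two windows. Index the $3(r-1)$ systematic nodes by the pairs $j=(p,t)$ with $1\le p<r$ and $t\in[3]$. Let $A_{p,j}$ be a scalar multiple of $B_t$, and let $A_{p',j}$ be a scalar matrix for $p'\ne p$. Over a large field the scalars can be chosen so that the code is MDS. Node $(p,t)$ is repaired by reading positions $t$ and $t+1$ from the parities $0$ and $p$ and from the other systematic nodes.
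\end{example}

\section{A Lower Bound for Arbitrary Helpers}\label{sec:lower}
We now remove the restriction on the helpers. The next theorem uses neither the MDS property nor the cut-set bound. Its proof is a dimension count in degree two, in the spirit of the lower bounds of Rao and Vardy~\cite{RV16} and Wootters~\cite{W16} for codes with disjoint repair groups.

\begin{theorem}\label{th:lower}
Let $\cC$ be an $(n,k,\ell)$ array code with $r\ge1$. Suppose that $\kappa\ge1$ of its nodes have repair schemes in which every nonempty read has width at most $w$. Then
\[
w>\ell\Big(1-\frac{r}{\sqrt\kappa}\Big).
\]
\end{theorem}
\begin{IEEEproof}
We may assume that $w<\ell$. Let $I$ be the set of these $\kappa$ nodes. For $i\in I$ and $a\in[\ell]$, the repair of $c_{i,a}$ gives a word $y^{i,a}$ of the dual code $\cC^\perp$. Its $i$th block is the $a$th unit vector, and for $j\ne i$ its $j$th block is supported on $R_{i,j}$.

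Consider the triples $(j,a,b)$ with $j\in I$, $a,b\in[\ell]$, and $b-a\ge w$. For each of them define an alternating bilinear form on $\cC^\perp$ by
\[
D_{j,a,b}(y,y')=y_{j,a}\,y'_{j,b}-y_{j,b}\,y'_{j,a}.
\]
Let $(i,a',b')$ be another such triple, possibly the same one, and evaluate $D_{j,a,b}$ at $(y^{i,a'},y^{i,b'})$. If $j\ne i$, then $R_{i,j}$ misses one of $a$ and $b$. Both words vanish at that position of node $j$, and the value is $0$. If $j=i$, then the value is $1$ for $(a,b)=(a',b')$ and $0$ otherwise. Hence the forms are linearly independent. Since $\dim\cC^\perp=r\ell$,
\[
\kappa\binom{\ell-w+1}{2}\le\binom{r\ell}{2}.
\]
Therefore $\kappa(\ell-w)^2<r^2\ell^2$, which is the required inequality.
\end{IEEEproof}

Applying the theorem to the systematic nodes, with $w$ equal to the largest width of a read, gives the following.

\begin{corollary}\label{cor:lower}
If every systematic node of an $(n,k,\ell)$ MDS array code has an $s$-optimal repair scheme, then some read in these schemes has skip cost greater than $\ell(1-1/s-r/\sqrt k)$. In particular, zero skip cost requires
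\[
r>\Big(1-\frac1s\Big)\sqrt k .
\]
\end{corollary}

For $r=o(\sqrt k)$, some read must therefore stretch over almost the entire node. Bounds of this type were proved in~\cite{YG26} for the read patterns of several known codes. Corollary~\ref{cor:lower} holds for all linear codes and all orderings of their symbols.

\section{Zero-Skip-Cost Codes with Square-Root Redundancy}\label{sec:const}
In this section we show that the order of growth in Corollary~\ref{cor:lower} is attained. We take $\ell=s$. Each helper then reads one symbol, so the skip cost is zero.

\begin{theorem}\label{th:const}
Fix $s\ge2$. For all sufficiently large $n$, every integer $r$ with $8s^3\sqrt n\le r\le n/2$, and every field with $|\F|\ge\binom nr$, there is an $(n,n-r,s)$ MDS array code over $\F$ in which every node has an $s$-optimal repair scheme with zero skip cost.
\end{theorem}

The repair of a node uses $s$ parity checks that involve one symbol of each helper and vanish on the remaining $r-s$ nodes. This is the largest number of nodes on which $s$ independent checks of an MDS code can vanish when they see only one symbol of each helper. We therefore choose the repair checks first, and make sure that no larger space of checks vanishes too often. The code is then completed by Theorem~\ref{th:rado}.

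Let $m=6s^2$ and $\gamma=3s^2-2s$, and let $g$ be the least prime with $g^2\ge\lceil n/m\rceil$. Put
\[
\mu=(s-1)g,\qquad \Delta=3\mu,\qquad \rho=\gamma g,\qquad z=r-s-\rho .
\]
The following inequalities are verified in the Appendix.

\begin{claim}\label{cl:param}
For all sufficiently large $n$ and all $r$ as in Theorem~\ref{th:const}, we have $g\ge s$, $z\ge0$, and
\begin{enumerate}
\item[(a)] $sm\Delta+2\rho\le\min\{r,\lfloor n/m\rfloor\}$,
\item[(b)] $\lceil n/m\rceil+z+\gamma g^2\le n$,
\item[(c)] $s\Delta+\mu+\gamma\le\rho$.
\end{enumerate}
\end{claim}

Arrange the nodes on a cycle and cut it into $m$ arcs $G_0,\ldots,G_{m-1}$, each of size $\lfloor n/m\rfloor$ or $\lceil n/m\rceil$. For $\alpha\in[m]$, let $Z_\alpha$ be the $z$ nodes that follow $G_\alpha$, and let $Y_\alpha$ be the $\gamma g^2$ nodes that follow $Z_\alpha$. By Claim~\ref{cl:param}(b), the sets $G_\alpha,Z_\alpha,Y_\alpha$ are disjoint for each fixed $\alpha$. For $\alpha\ne\beta$, the arcs $Z_\alpha$ and $Z_\beta$ have length $z\le r\le n/2$, and their starting points are at cyclic distance at least $\lfloor n/m\rfloor$. Hence
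\begin{equation}\label{eq:overlap}
|Z_\alpha\cap Z_\beta|\le\max\{0,\,r-\lfloor n/m\rfloor\}.
\end{equation}

Place the nodes of each $G_\alpha$ at distinct points of a separate copy of the plane $\Z_g^2$. A \emph{line of slope $a$} is a set $\{(x,ax+b):x\in\Z_g\}$ with $a,b\in\Z_g$. There are $g^2$ lines, every point is on $g$ of them, and two points are on at most one. For $j\in G_\alpha$, let $N_j$ be the set of nodes $i\in G_\alpha\setminus\{j\}$ that lie with $j$ on a line of slope in $[s-1]$. Note that $|N_j|<\mu$, and that $i\in N_j$ if and only if $j\in N_i$. Also assign to each node of $Y_\alpha$ a line in the plane of $G_\alpha$, so that each of the $g^2$ lines is assigned to exactly $\gamma$ nodes. For every node $j$, define a set of nodes $S_j$ by specifying, for each $\alpha\in[m]$,
\[
S_j\cap G_\alpha=
\begin{cases}
N_j & \text{if } j\in G_\alpha,\\
G_\alpha & \text{if } j\in Z_\alpha,\\
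\text{the nodes of $G_\alpha$ on the line assigned to $j$} & \text{if } j\in Y_\alpha,\\
\emptyset & \text{otherwise.}
\end{cases}
\]
Thus $|S_j\cap G_\alpha|\le\mu$ unless $j\in Z_\alpha$.

Next we attach a vector to each node. Since $m\Delta\le r$, we may fix a subspace $V=V_0\oplus\cdots\oplus V_{m-1}$ of $\F^r$, where each $V_\alpha$ is identified with $\F^\mu\times\F^{2\mu}$. The first $\mu$ coordinates of $V_\alpha$ are indexed by the lines of slope in $[s-1]$ in the plane of $G_\alpha$. Choose distinct elements $\xi_i\in\F$ for $i\in[n]$. For $i\in G_\alpha$, let
\[
w_i=\big(\chi_i;\ 1,\xi_i,\ldots,\xi_i^{2\mu-1}\big)\in V_\alpha,
\]
where $\chi_i$ is the indicator vector of those lines that pass through $i$. Checks along lines of several slopes are classical in array codes~\cite{BR93}. Here they provide sets that meet only in a given node, as in codes with disjoint repair groups~\cite{FVY15}. The Vandermonde part ensures that any $2\mu$ or fewer of the vectors $w_i$, $i\in G_\alpha$, are linearly independent.

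Finally, we attach a subspace $K_{j,a}\subseteq V$ to each symbol. For $j\in G_\alpha$ and $a\in[s-1]$, let $K_{j,a}$ consist of the vectors of $V$ whose component in $V_\alpha$ is zero at the line of slope $a$ through $j$. For the last symbol, let
\[
K_{j,s-1}=\spn\{w_i:i\in S_j\}.
\]
Put $K_j=\bigcap_{a\in[s]}K_{j,a}$. Let $P_{j,a}$ be the space of linear forms on $(\F^r)^s$ that vanish on $(K_{j,a})^s$.

\begin{construction}\label{const:main}
Given linear forms $\varphi_{j,a}\in P_{j,a}$ for $j\in[n]$ and $a\in[s]$, define
\[
\cC=\Big\{c\in(\F^s)^n\ \Big|\ \sum_{j\in[n]}\sum_{a\in[s]}c_{j,a}\,\varphi_{j,a}=0\Big\}.
\]
\end{construction}

In other words, the forms $\varphi_{j,a}$ are the columns of a parity-check matrix with $sr$ rows. The next claim will give the repair schemes, and the lemma after it will give the MDS property.

\begin{claim}\label{cl:reads}
The following hold for every node $i$.
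\begin{enumerate}
\item[(a)] $w_i\notin K_{i,a}$ for all $a\in[s]$.
\item[(b)] For every $j\ne i$ there is at most one $a\in[s]$ with $w_i\notin K_{j,a}$.
\item[(c)] There are at least $r-s$ nodes $j$ with $w_i\in K_j$.
\end{enumerate}
\end{claim}
\begin{IEEEproof}
Let $i\in G_\alpha$.

(a) For $a\in[s-1]$, the coordinate of $w_i$ that defines $K_{i,a}$ equals $1$. For $a=s-1$, use the fact that the vectors indexed by $N_i\cup\{i\}$ are independent.

(b) If $i\notin N_j$, then $w_i\in K_{j,a}$ for all $a\in[s-1]$. If $i\in N_j$, then $w_i\in K_{j,s-1}$, and $w_i\in K_{j,a}$ for every $a\in[s-1]$ other than the slope of the line through $i$ and $j$.

(c) Take the $z$ nodes of $Z_\alpha$ and the $\rho$ nodes of $Y_\alpha$ whose line passes through $i$. For each such $j$ we have $i\in S_j$ and $i\notin N_j$, so $w_i\in K_j$. Their number is $z+\rho=r-s$.
\end{IEEEproof}

\begin{lemma}\label{lem:count}
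Every nonzero subspace $U\subseteq V$ is contained in $K_j$ for at most $r-s\dim U$ nodes $j$.
\end{lemma}
\begin{IEEEproof}
Let $\zeta$ be the number of these nodes, and let $U_\alpha$ be the projection of $U$ to $V_\alpha$. Each $K_{j,a}$ is a direct sum of subspaces of $V_0,\ldots,V_{m-1}$. Hence $U\subseteq K_j$ implies $U_\alpha\subseteq K_j$ for all $\alpha$. For $U_\alpha\ne0$, put
\[
J_\alpha=\{j\notin Z_\alpha:U_\alpha\subseteq K_j\}.
\]
We first show that
\begin{equation}\label{eq:J}
|J_\alpha|\le\rho,\qquad\text{and}\qquad |J_\alpha|\le\rho-s\Delta\ \text{ if }\dim U_\alpha\ge2 .
\end{equation}
Assume that $J_\alpha$ is nonempty. For $j\in J_\alpha$, every vector of $U_\alpha$ is a combination of the at most $\mu$ vectors $w_i$ with $i\in S_j\cap G_\alpha$. A representation by at most $\mu$ of the vectors $w_i$, $i\in G_\alpha$, is unique, since any $2\mu$ of them are independent. Let $T$ be the set of all $i$ that have a nonzero coefficient in this representation for some vector of $U_\alpha$. Then $|T|\ge\dim U_\alpha$, and $T\subseteq S_j$ for every $j\in J_\alpha$. In particular, $J_\alpha\subseteq G_\alpha\cup Y_\alpha$.

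Suppose that $T=\{i\}$, so that $U_\alpha$ is spanned by $w_i$. If $j\in G_\alpha$ and $i\in S_j$, then $w_i\notin K_{j,a}$, where $a\in[s-1]$ is the slope of the line through $i$ and $j$. Thus $J_\alpha$ consists of nodes of $Y_\alpha$ whose line passes through $i$, and $|J_\alpha|\le\rho$.

Suppose next that $T$ contains two nodes $i$ and $i'$. Then $J_\alpha\cap G_\alpha\subseteq N_i$, and the line of each node in $J_\alpha\cap Y_\alpha$ passes through both $i$ and $i'$. By Claim~\ref{cl:param}(c), $|J_\alpha|\le\mu+\gamma\le\rho-s\Delta$. This proves~\eqref{eq:J}.

Now assume that only one projection is nonzero, so $U=U_\alpha$ and $\zeta\le z+|J_\alpha|$. If $\dim U=1$, then $\zeta\le z+\rho=r-s$. If $\dim U\ge2$, then $\zeta\le z+\rho-s\Delta\le r-s\dim U$.

Otherwise there are two nonzero projections $U_\alpha$ and $U_\beta$. Every node counted by $\zeta$ lies in $(Z_\alpha\cap Z_\beta)\cup J_\alpha\cup J_\beta$. By~\eqref{eq:overlap}, \eqref{eq:J}, and Claim~\ref{cl:param}(a),
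\[
\zeta\le r-\min\{r,\lfloor n/m\rfloor\}+2\rho\le r-sm\Delta\le r-s\dim U .
\]
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{th:const}]
Fix a basis of each $P_{j,a}$, and regard the coordinates of the forms $\varphi_{j,a}$ in these bases as independent variables. We show that two families of determinants are nonzero polynomials.

First, let $E$ be a set of $r$ nodes, and let $D_E$ be the determinant of the $sr$ forms $\varphi_{j,a}$ with $(j,a)\in E\times[s]$. Take a nonempty set $J\subseteq E\times[s]$ and put $U=\bigcap_{(j,a)\in J}K_{j,a}$. Then $U\subseteq V$, and the sum of the spaces $P_{j,a}$ over $J$ is the annihilator of $U^s$. Its dimension is $sr-s\dim U$. If $U=0$, this is at least $|J|$. If $U\ne0$, then by Lemma~\ref{lem:count} at least $s\dim U$ nodes $j\in E$ satisfy $U\not\subseteq K_j$. Each of them has a symbol $a$ with $(j,a)\notin J$, so again $|J|\le sr-s\dim U$. By Theorem~\ref{th:rado}, $D_E$ is a nonzero polynomial.

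Second, for a node $i$ and $b\in[s]$, let $w_i^{(b)}\in(\F^r)^s$ have $w_i$ in component $b$ and zero in the others. Let $D_i$ be the determinant of the $s\times s$ matrix $\big(\varphi_{i,a}(w_i^{(b)})\big)_{a,b}$. By Claim~\ref{cl:reads}(a), for each $a$ there is a linear form on $\F^r$ that vanishes on $K_{i,a}$ and equals $1$ at $w_i$. Applying it to component $a$ gives an element of $P_{i,a}$. With these choices the matrix is the identity, so $D_i$ is a nonzero polynomial.

The product of all $D_E$ and all $D_i$ has degree at most $\binom{n-1}{r-1}+1<\binom nr\le|\F|$ in each variable. Hence the forms $\varphi_{j,a}$ can be chosen so that all these determinants are nonzero. For this choice, the columns of any $r$ nodes form an invertible matrix, so Construction~\ref{const:main} gives an $(n,n-r,s)$ MDS array code.

It remains to repair a node $i$. Every codeword satisfies the $s$ equations
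\[
\sum_{a\in[s]}\varphi_{i,a}\big(w_i^{(b)}\big)c_{i,a}=-\sum_{j\ne i}\sum_{a\in[s]}\varphi_{j,a}\big(w_i^{(b)}\big)c_{j,a},\qquad b\in[s].
\]
Since $D_i\ne0$, their right-hand sides determine $c_i$. The symbol $c_{j,a}$ is absent from all of them whenever $w_i\in K_{j,a}$. By Claim~\ref{cl:reads}(c), we may omit $r-s$ nodes. By Claim~\ref{cl:reads}(b), it suffices to read one symbol from each of the remaining $n-1-(r-s)=k+s-1$ nodes. This is an $s$-optimal scheme with zero skip cost.
\end{IEEEproof}

Combining Theorem~\ref{th:const} with Corollary~\ref{cor:lower}, we obtain the order of the optimal redundancy.

\begin{corollary}\label{cor:theta}
Fix $s\ge2$. Let $r_s(n)$ be the least redundancy of an MDS array code of length $n$, over any finite field and with any sub-packetization, in which every node has an $s$-optimal repair scheme with zero skip cost. Then, as $n\to\infty$,
\[
\Big(1-\frac1s-o(1)\Big)\sqrt n\le r_s(n)\le\big\lceil 8s^3\sqrt n\,\big\rceil .
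\]
The same bounds hold if only the systematic nodes have to be repaired.
\end{corollary}

\section{Conclusion}\label{sec:conc}
We determined the rates at which linear MDS array codes can be repaired at the cut-set bound with zero skip cost. With the other systematic nodes and two parities as helpers, the largest number of systematic nodes is exactly $3(r-1)$. With a helper set assigned to each node, the optimal redundancy is $\Theta(\sqrt n)$ for every fixed $s$, and it is reached with $\ell=s$. Our construction is asymptotic, and its coefficients come from an existence argument over a large field. It remains open to find the leading constant of $r_s(n)$, to attain the same redundancy over fields of polynomial size, and to find the exact analogue of Theorem~\ref{th:sys} for $s\ge3$.

\appendix[Proof of Claim~\ref{cl:param}]
All asymptotics are for fixed $s$ and $n\to\infty$, and they do not depend on $r$. By the prime number theorem, $g=(1+o(1))\sqrt{n/m}$. In particular, $g\ge\gamma\ge s$ for large $n$.

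(a) We have
\[
sm\Delta+2\rho=\big(18s^3(s-1)+2\gamma\big)g\le18s^4g=\big(3\sqrt6+o(1)\big)s^3\sqrt n .
\]
Since $3\sqrt6<8$, this is at most $r$ for large $n$. It is also at most $\lfloor n/m\rfloor$ for large $n$. Moreover, $r\ge2\rho\ge\rho+s$, so $z\ge0$.

(b) We have $\lceil n/m\rceil+\gamma g^2=(1+o(1))(\gamma+1)n/m$, where $(\gamma+1)/m<1/2$. The inequality follows from $z\le n/2$.

(c) We have $s\Delta+\mu=(3s+1)(s-1)g=(\gamma-1)g=\rho-g$, and $g\ge\gamma$.

\begin{thebibliography}{99}

\bibitem{AG21}
O.~Alrabiah and V.~Guruswami, ``An exponential lower bound on the sub-packetization of minimum storage regenerating codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~67, no.~12, 2021.

\bibitem{BVK22}
S.~B.~Balaji, M.~Vajha, and P.~V.~Kumar, ``Lower bounds on the sub-packetization level of MSR codes and characterizing optimal-access MSR codes achieving the bound,'' \emph{IEEE Trans. Inf. Theory}, vol.~68, no.~10, 2022.

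\bibitem{BR93}
M.~Blaum and R.~M.~Roth, ``New array codes for multiple phased burst correction,'' \emph{IEEE Trans. Inf. Theory}, vol.~39, no.~1, 1993.

\bibitem{DGWWR10}
A.~G.~Dimakis, P.~B.~Godfrey, Y.~Wu, M.~J.~Wainwright, and K.~Ramchandran, ``Network coding for distributed storage systems,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, no.~9, 2010.

\bibitem{FVY15}
A.~Fazeli, A.~Vardy, and E.~Yaakobi, ``Codes for distributed PIR with low storage overhead,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2015.

\bibitem{Rado42}
R.~Rado, ``A theorem on independence relations,'' \emph{Quart. J. Math.}, vol.~13, pp.~83--89, 1942.

\bibitem{RV16}
S.~Rao and A.~Vardy, ``Lower bound on the redundancy of PIR codes,'' arXiv:1605.01869, 2016.

\bibitem{RTGE18}
A.~S.~Rawat, I.~Tamo, V.~Guruswami, and K.~Efremenko, ``MDS code constructions with small sub-packetization and near-optimal repair bandwidth,'' \emph{IEEE Trans. Inf. Theory}, vol.~64, no.~10, 2018.

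\bibitem{SRKR12}
N.~B.~Shah, K.~V.~Rashmi, P.~V.~Kumar, and K.~Ramchandran, ``Interference alignment in regenerating codes for distributed storage: Necessity and code constructions,'' \emph{IEEE Trans. Inf. Theory}, vol.~58, no.~4, 2012.

\bibitem{TWB13}
I.~Tamo, Z.~Wang, and J.~Bruck, ``Zigzag codes: MDS array codes with optimal rebuilding,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, no.~3, 2013.

\bibitem{TWB14}
I.~Tamo, Z.~Wang, and J.~Bruck, ``Access versus bandwidth in codes for storage,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~4, 2014.

\bibitem{W16}
M.~Wootters, ``Linear codes with disjoint repair groups,'' manuscript, 2016.

\bibitem{YB17}
M.~Ye and A.~Barg, ``Explicit constructions of optimal-access MDS codes with nearly optimal sub-packetization,'' \emph{IEEE Trans. Inf. Theory}, vol.~63, no.~10, 2017.

\bibitem{YG26}
Z.~Yuan and G.~Ge, ``Skip cost in MDS array codes: Lower bounds and high-rate zero-skip-cost repair,'' arXiv:2612.12421, 2026.

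\bibitem{ZCDEKL24}
W.~Zhang, Y.~M.~Chee, S.~H.~Dau, T.~Etzion, H.~M.~Kiah, and Y.~Luo, ``Repairing with zero skip cost,'' arXiv:2405.03614, 2024.

\bibitem{ZKD25}
W.~Zhang, H.~M.~Kiah, and S.~H.~Dau, ``Zigzag codes revisited: From optimal rebuilding to small skip cost and small fields,'' arXiv:2509.23090, 2025.

\end{thebibliography}

\end{document}
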